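\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{remark}{Remark}

\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}

\title{Positively curved chains can be superexponentially large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamlath, Liu, Lu and Yuan conjectured that a graph with positive Lin--Lu--Yau curvature and maximum degree $\Delta$ has at most $C^\Delta$ vertices. We show that this is false for Markov chains whose transition probabilities have, at each state, a common denominator at most $\Delta$. The largest positively curved chain of this kind has $\exp(\Theta(\Delta\log\Delta))$ states, even if it is required to be reversible and to have at most nine transitions per state. The volume estimate of Ding, Liu and Zhou is therefore optimal in this class, up to the constant in the exponent. The largest diameter in the class is $\Theta(\Delta^2)$, whereas for graphs we improve the usual quadratic bound to $O(\Delta^{3/2}\sqrt{\log\Delta})$. The conjecture for graphs is not settled here.
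\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Positive curvature}
A complete manifold whose Ricci curvature has a positive lower bound is compact, and its volume is controlled by that bound and the dimension. Ollivier \cite{Ollivier} introduced a curvature for Markov chains which supports discrete versions of these facts. We work with its variant due to Lin, Lu and Yau \cite{LLY}, in the dual form of M\"unch and Wojciechowski \cite[Theorem 2.1]{MW}.

Throughout, a \emph{chain} is an irreducible stochastic matrix $P$ on a finite set $V$ with $|V|\ge 3$, such that $P(x,y)>0$ if and only if $P(y,x)>0$. Two distinct states with $P(x,y)>0$ are \emph{adjacent}, written $x\sim y$. Distances, diameters and Lipschitz constants refer to the resulting undirected graph. With $L:=P-\mathrm{Id}$, the \emph{curvature} of an edge $x\sim y$ is
\begin{eqnarray}
\label{def:kappa}
\kappa(x,y) & := & \inf\left\{Lf(x)-Lf(y)\colon f\textrm{ is $1$-Lipschitz and }f(y)-f(x)=1\right\}.
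\end{eqnarray}
Changing $f$ into $-f$ shows that $\kappa(x,y)=\kappa(y,x)$. We set $\kappa(P):=\min_{x\sim y}\kappa(x,y)$, and say that $P$ is \emph{positively curved} if $\kappa(P)>0$. A connected simple graph is positively curved if its simple random walk is.

The curvature of an edge in a graph is a fraction whose denominator is at most the product of two degrees. Positivity therefore implies a quantitative lower bound, and only finitely many positively curved graphs have a given maximum degree; see \cite{LLY,Ralli,LW}. Hypercubes and Cartesian powers of the pentagon show that their order can be exponential in the degree. The following conjecture asserts that nothing larger exists.

\begin{conjecture}[Conjecture 2 in \cite{GLLY}]\label{conj}
There is a constant $C$ such that every positively curved graph with maximum degree $\Delta$ has at most $C^\Delta$ vertices.
\end{conjecture}

The estimates of Lin, Lu and Yau \cite{LLY} give a diameter at most $2\Delta^2$ and an order at most $\Delta^{O(\Delta^2)}$. Gamlath, Liu, Lu and Yuan \cite{GLLY} proved the sharp bound $2^{2/\kappa}$ for graphs with curvature at least $\kappa>0$ and no cycle of length $3$ or $5$. More recently, polynomial volume growth under non-negative curvature was established by Bai, Cheng and Hua \cite{BCH} and by Ding, Liu and Zhou \cite{DLZ}, following work of Brena, Hutchcroft and M\"unch \cite{BHM}. As we recall in Section \ref{sec:upper}, the estimate of \cite{DLZ} implies Conjecture \ref{conj} for regular graphs, and gives the general bound
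\begin{eqnarray}
\label{known}
|V| & \le & \exp\left(O(\Delta\log\Delta)\right).
\end{eqnarray}
What remains is thus a logarithmic factor in the exponent.

\subsection{Main result}
The proof of (\ref{known}) uses a single feature of the simple random walk. Call a chain \emph{$\Delta$-rational} if, for each state $x$, there is an integer $1\le d(x)\le\Delta$ such that
\begin{eqnarray*}
\forall y\in V,\qquad d(x)P(x,y) & \in & \dZ.
\end{eqnarray*}
Equivalently, $P$ is the simple random walk on a directed multigraph with out-degrees at most $\Delta$, in which each arc has at least one arc in the opposite direction. Our main result is that the logarithmic factor cannot be removed in this class.

\begin{theorem}[Main result]\label{th:main}
Every positively curved $\Delta$-rational chain satisfies
\begin{eqnarray*}
|V| & \le & \left(e(\Delta+1)\right)^{2\Delta}.
\end{eqnarray*}
Conversely, for every large enough $\Delta$, there is a positively curved $\Delta$-rational chain with
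\begin{eqnarray*}
|V| & \ge & \Delta^{\Delta/3000}.
\end{eqnarray*}
This chain is reversible, its diagonal is zero, and each of its states has at most $9$ neighbours.
\end{theorem}

The upper bound is a direct consequence of \cite{DLZ}; the new part is the construction. It refutes the analogue of Conjecture \ref{conj} for rational chains, but it neither proves nor refutes the conjecture for graphs. The difference lies in the stationary measure. On a graph it is proportional to the degree, whereas in our example it is extremely far from uniform. Our second result shows that this difference has a polynomial effect on the diameter.

\begin{theorem}[Diameter]\label{th:diam}\mbox{}
\begin{enumerate}[(i)]
\item Every positively curved $\Delta$-rational chain has diameter at most $2\Delta^2$. For every large enough $\Delta$, there is a reversible one, with zero diagonal, whose diameter is at least $\Delta^2/200$.
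\item There is a universal constant $C$ such that every positively curved graph with maximum degree $\Delta\ge2$ has diameter at most $C\Delta^{3/2}\sqrt{\log\Delta}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Varying denominators]\label{rk:regular}
If the same denominator $d(x)=d\le\Delta$ can be used at all states, then $|V|\le16^\Delta$; see Section \ref{sec:upper}. In our example, the largest and smallest denominators have ratio $1+O(\Delta^{-1/4})$. A very small departure from regularity thus suffices to destroy the exponential bound.
\end{remark}

\begin{remark}[Rationality]
Under the weaker assumption that all non-zero transition probabilities are at least $1/\Delta$, there is no bound on $|V|$ at all. Indeed, a birth-and-death chain is positively curved as soon as its drift is strictly decreasing, however slowly. The difficulty in Theorem \ref{th:main} is to obtain such slow variations from fractions with small denominators, while allowing the state space to branch.
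\end{remark}

\subsection{Proof outline}
\paragraph{Proof outline.}
Along a geodesic issued from a fixed root, the drift of the distance to the root decreases at each step by at least the curvature. It stays in $[-1,1]$, so its total decrease is a limited resource. In a tree with transition probabilities of order $1/\Delta$ towards the children, a binary branching consumes an amount of order $1/\Delta$, and one gets only exponentially many leaves. We instead branch into $R+1$ directions at once, where $R$ is of order $\Delta^{1/4}$. To do so, we let the state space open up as a triangular portion of $\dZ^2$ of height $R$, and we start a new triangle at each of its $R+1$ top vertices. Inside a triangle, the two upward moves commute, and an arbitrarily small decrease of the drift is in principle enough for positive curvature. Only the top row consumes an amount of order $1/\Delta$. We can therefore afford order $\Delta$ generations of triangles.

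It remains to realize the small decreases with denominators at most $\Delta$. This forces the denominator to change from row to row, which perturbs the upward transition probabilities and creates negative curvature. We keep this loss below the gain by assigning a Farey fraction to each generation, and letting the downward probability stay very close to that fraction throughout the generation.

\paragraph{Further questions.}
Theorem \ref{th:main} shows that Conjecture \ref{conj} cannot follow from curvature, rationality and reversibility alone. One possible route is to show that the average distance between two vertices of a positively curved graph is $O(\Delta)$. Half of the vertices would then lie in a ball of radius $O(\Delta)$, and Theorem \ref{th:DLZ} below would conclude. We do not know whether this holds, nor whether the exponent $3/2$ in Theorem \ref{th:diam} is optimal.

\paragraph{Organization of the paper.}
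Section \ref{sec:prelim} contains two tools for verifying positive curvature (Section \ref{sec:tools}) and the upper bounds for rational chains (Section \ref{sec:upper}). The construction occupies Section \ref{sec:proof}. In Section \ref{sec:stage} we introduce certain integer sequences, called schedules, and we reduce the main result to two statements:
\begin{enumerate}
\item Every schedule defines a large positively curved chain (Section \ref{sec:curvature}).
\item Long schedules with small denominators exist (Section \ref{sec:farey}).
\end{enumerate}
Theorem \ref{th:diam} is proved in Section \ref{sec:diam}.

\section{Curvature of rational chains}
\label{sec:prelim}

\subsection{Couplings and holding}
\label{sec:tools}
\paragraph{Couplings.}
Fix an edge $x\sim y$. A \emph{coupling of the moves} from $x$ and $y$ is a function $c\colon V\times V\to\dR_+$ such that
\begin{eqnarray*}
\sum_{y'\in V}c(x',y')=P(x,x')\quad\textrm{for }x'\ne x, & \qquad & \sum_{x'\in V}c(x',y')=P(y,y')\quad\textrm{for }y'\ne y.
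\end{eqnarray*}
Pairs of the form $(x',y)$ or $(x,y')$ describe moves that one walker makes \emph{alone}. The next lemma is the easy half of Kantorovich duality.

\begin{lemma}[Coupling criterion]\label{lm:coupling}
For any coupling $c$ of the moves from $x$ and $y$,
\begin{eqnarray*}
\kappa(x,y) & \ge & \sum_{x',y'\in V}c(x',y')\left(1-\dist(x',y')\right).
\end{eqnarray*}
\end{lemma}
\begin{proof}
If $f(y)-f(x)=1$, then $Lf(x)-Lf(y)=\sum_{x',y'}c(x',y')\left(1-f(y')+f(x')\right)$. When $f$ is $1$-Lipschitz, we also have $f(y')-f(x')\le\dist(x',y')$.
\end{proof}

\paragraph{Holding.}
It will be convenient to construct chains with a large diagonal, and to remove the diagonal afterwards by splitting each state into two adjacent twins.

\begin{lemma}[Splitting]\label{lm:twins}
Let $Q$ be a positively curved, reversible, $\Delta$-rational chain on $W$, with $Q(x,x)\ge1/3$ for all $x\in W$. Define $P$ on $W\times\{0,1\}$ by
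\begin{eqnarray*}
P\left((x,i),(y,j)\right) & := & \left\{\begin{array}{ll}
Q(x,y)/2 & \textrm{if }x\ne y;\\
Q(x,x) & \textrm{if }x=y\textrm{ and }i\ne j;\\
0 & \textrm{if }x=y\textrm{ and }i=j.
\end{array}\right.
\end{eqnarray*}
Then $P$ is a positively curved, reversible, $2\Delta$-rational chain, and $\diam(P)\ge\diam(Q)$.
\end{lemma}
\begin{proof}
Rationality is clear. If $\pi$ is reversible for $Q$, then $(x,i)\mapsto\pi(x)$ is reversible for $P$. The projection onto $W$ does not increase distances, which gives the claim on diameters. We now check the curvature, writing $L_P$ and $L_Q$ for the two generators.

Consider first a pair of twins, and a function with $f(x,1)-f(x,0)=1$. The twins have the same transitions to all other states, so
\begin{eqnarray*}
L_Pf(x,0)-L_Pf(x,1) & = & \left(1-Q(x,x)\right)+2Q(x,x)\ \ge\ 1.
\end{eqnarray*}
Next, let $x\sim y$ in $W$, and let $f$ be $1$-Lipschitz with $f(x,i)=0$ and $f(y,j)=1$. The two remaining twins are adjacent to both $(x,i)$ and $(y,j)$, so the numbers
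\begin{eqnarray*}
\alpha:=f(x,1-i), & \qquad & \alpha':=1-f(y,1-j)
\end{eqnarray*}
are non-negative. Define $g\colon W\to\dR$ by $g(x)=0$, $g(y)=1$, and $g(z)=\frac12(f(z,0)+f(z,1))$ at all other states. Each $g(z)$ is an average of the values of $f$ above $z$. Since all states above two adjacent points of $W$ are adjacent, $g$ is $1$-Lipschitz. By the definition of $P$,
\begin{eqnarray*}
L_Pf(x,i) & = & L_Qg(x)+\alpha Q(x,x)-\tfrac12\alpha'Q(x,y),\\
L_Pf(y,j) & = & L_Qg(y)-\alpha'Q(y,y)+\tfrac12\alpha Q(y,x).
\end{eqnarray*}
The diagonal entries of $Q$ are at least $1/3$, hence the others are at most $2/3$. Subtracting the two lines therefore gives $L_Pf(x,i)-L_Pf(y,j)\ge L_Qg(x)-L_Qg(y)\ge\kappa(Q)>0$.
\end{proof}

\subsection{Diameter and volume bounds}
\label{sec:upper}
The following argument is standard for graphs \cite{LLY,Ralli,LW}. We include it to make clear that it only uses rationality.

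\begin{lemma}[Curvature gap and Bonnet--Myers bound]\label{lm:gap}
A positively curved $\Delta$-rational chain satisfies $\kappa(P)\ge\Delta^{-2}$ and $\diam(P)\le2/\kappa(P)\le2\Delta^2$.
\end{lemma}
\begin{proof}
For any function $f$, we have
\begin{eqnarray}
\label{rounding}
f & = & \int_0^1\lfloor f+\theta\rfloor\,\mathrm{d}\theta.
\end{eqnarray}
If $f$ is $1$-Lipschitz, then so is each $\lfloor f+\theta\rfloor$, and the condition $f(y)-f(x)=1$ is also inherited. The infimum in (\ref{def:kappa}) can thus be restricted to integer-valued functions. For those, $d(x)d(y)(Lf(x)-Lf(y))$ is an integer, and the first claim follows.

Now let $(x_0,\ldots,x_r)$ be a geodesic, and take $f=\dist(x_0,\cdot)$. Summing (\ref{def:kappa}) along the geodesic gives $r\kappa(P)\le Lf(x_0)-Lf(x_r)\le2$.
\end{proof}

\begin{theorem}[Volume growth, see Theorem 2.1 in \cite{DLZ}]\label{th:DLZ}
Let $P$ be a chain with $\kappa(P)\ge0$, let $p$ be its smallest non-zero off-diagonal entry, and set $k:=\lfloor2/p\rfloor-2$. Then every ball of integer radius $r\ge0$ has at most $\binom{r+k}{k}$ elements.
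\end{theorem}

The hypothesis in \cite{DLZ} is phrased as non-negative Ollivier curvature for $(\mathrm{Id}+P)/2$. It enters their proof only through the inequality $Lf(x)\ge Lf(y)$ for the functions $f$ in (\ref{def:kappa}), which is the condition $\kappa(P)\ge0$.

For a $\Delta$-rational chain, we have $p\ge1/\Delta$, hence $k\le2\Delta$. Together with Lemma \ref{lm:gap}, this yields
\begin{eqnarray}
\label{upper}
|V| & \le & \binom{2\Delta^2+2\Delta}{2\Delta}\ \le\ \left(e(\Delta+1)\right)^{2\Delta},
\end{eqnarray}
which is the first half of Theorem \ref{th:main}. If a single denominator $d\le\Delta$ works at all states, then the proof of Lemma \ref{lm:gap} gives $\kappa(P)\ge1/\Delta$. In that case $|V|\le\binom{4\Delta}{2\Delta}\le16^\Delta$, as claimed in Remark \ref{rk:regular}.

\section{Proof of the main result}
\label{sec:proof}
We now turn to the second half of Theorem \ref{th:main}. The states of our chain will be arranged in levels. At each level, we have to choose a denominator and a probability of moving down.

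\subsection{Setting the stage}
\label{sec:stage}
Fix integers $R\ge2$ and $N\ge1$. For $n\ge1$, let $h(n)$ be the element of $\{1,\ldots,R\}$ congruent to $n$ modulo $R$. Consider integers $(d_n,m_n)_{0\le n\le NR}$, all positive except for $m_0=0$, and write
\begin{eqnarray*}
\varepsilon_n:=\frac1{d_n}, & \qquad & \beta_n:=\frac{m_n}{d_n}.
\end{eqnarray*}
We call this sequence an \emph{$(R,N)$-schedule} if the following conditions hold.
\begin{enumerate}[(A)]
\item Admissibility: $\beta_n+2\varepsilon_n\le2/3$ for all $n$, and $h(n)$ divides $m_n$ for $n\ge1$.
\item Slow growth: $\beta_{n+1}\le(1+1/R)\beta_n$ for $1\le n<NR$.
\item Sufficient growth: for $0\le n<NR$,
\begin{eqnarray*}
\beta_{n+1}-\beta_n & > & \left\{\begin{array}{ll}
2|\varepsilon_{n+1}-\varepsilon_n| & \textrm{if $R$ does not divide }n+1;\\
2(\varepsilon_{n+1}+\varepsilon_n) & \textrm{if $R$ divides }n+1.
\end{array}\right.
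\end{eqnarray*}
\end{enumerate}
The geometric and arithmetic parts of the construction are contained in the next two propositions.

\begin{proposition}[Schedules yield positive curvature]\label{pr:curvature}
Given an $(R,N)$-schedule, there is a positively curved, reversible, $(\max_nd_n)$-rational chain with at least $(R+1)^N$ states. Its diagonal entries are at least $1/3$, and each state has at most $4$ neighbours.
\end{proposition}

\begin{proposition}[Long schedules exist]\label{pr:farey}
For every large enough $R$, there is an $(R,N)$-schedule with $N\ge R^4/8$ and $40R^4\le d_n\le40R^4+2R^3$ for all $n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
The upper bound is (\ref{upper}). For the lower bound, take $R:=\lfloor\Delta^{1/4}/3\rfloor$, and apply Proposition \ref{pr:farey}, Proposition \ref{pr:curvature} and Lemma \ref{lm:twins}, in this order. The resulting chain is positively curved and reversible, with zero diagonal and at most $2\cdot4+1$ neighbours per state. Its denominators are at most $80R^4+4R^3\le81R^4\le\Delta$, provided $R\ge4$. Finally,
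\begin{eqnarray*}
\log|V| & \ge & \frac{R^4}{8}\log(R+1)\ =\ (1+o(1))\frac{\Delta\log\Delta}{2592}
\end{eqnarray*}
as $\Delta\to\infty$, which concludes the proof.
\end{proof}

\subsection{Schedules yield positive curvature}
\label{sec:curvature}
Fix an $(R,N)$-schedule. We write $e_1=(1,0)$ and $e_2=(0,1)$, and $|z|=u+v$ for $z=(u,v)\in\dZ_+^2$.

\paragraph{The state space.}
Let $W$ be the set of sequences $x=(z_1,\ldots,z_k)$ of elements of $\dZ_+^2$, called \emph{blocks}, with $0\le k\le N$ and
\begin{eqnarray*}
|z_1|=\cdots=|z_{k-1}|=R, & \qquad & 1\le|z_k|\le R.
\end{eqnarray*}
The empty sequence is the \emph{root}. The \emph{level} of $x$ is $n=|z_1|+\cdots+|z_k|$, so that $|z_k|=h(n)$ when $n\ge1$. There are exactly $(R+1)^N$ states at level $NR$.

A state $x$ at level $n<NR$ has two \emph{children}, denoted $x+e_1$ and $x+e_2$. If $R$ does not divide $n$, then $x+e_i$ is obtained by adding $e_i$ to the last block. If $R$ divides $n$, it is obtained by appending a new block equal to $e_i$. Conversely, if the $i$-th coordinate of the last block of $x$ is positive, then $x$ has a \emph{parent} $x-e_i$. It is obtained by subtracting $e_i$ from that block, and erasing the block if it becomes zero. Thus, $y=x+e_i$ if and only if $x=y-e_i$.

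\paragraph{The transitions.}
Let $x$ be at level $n$ and, unless $x$ is the root, let $(u,v)$ be its last block. We set
\begin{eqnarray*}
Q(x,x+e_i):=\varepsilon_n,\qquad Q(x,x-e_1):=\frac{u\beta_n}{u+v},\qquad Q(x,x-e_2):=\frac{v\beta_n}{u+v},
\end{eqnarray*}
whenever the corresponding child or parent exists, and we put the remaining mass on the diagonal. The total probability of moving to a parent is $\beta_n$, and the choice between the two parents is the time reversal of the classical P\'olya urn.

By (A), the diagonal entries are at least $1/3$ and $d_nQ(x,\cdot)$ is integer-valued. The support of $Q$ is symmetric and connected, and each state has at most $4$ neighbours. To check reversibility, give the state $x=((u_1,v_1),\ldots,(u_k,v_k))$ at level $n$ the weight
\begin{eqnarray*}
\pi(x) & := & \prod_{i=1}^k\binom{u_i+v_i}{u_i}\ \prod_{\ell=0}^{n-1}\frac{\varepsilon_\ell}{\beta_{\ell+1}}.
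\end{eqnarray*}
If $y=x+e_1$ has last block $(u+1,v)$, then
\begin{eqnarray*}
\frac{\pi(y)}{\pi(x)} & = & \frac{u+v+1}{u+1}\cdot\frac{\varepsilon_n}{\beta_{n+1}}\ =\ \frac{Q(x,y)}{Q(y,x)},
\end{eqnarray*}
and the case $y=x+e_2$ is symmetric. Only the curvature remains to be examined.

\begin{proof}[Proof of Proposition \ref{pr:curvature}]
By the symmetry between the two coordinates, it is enough to consider an edge from a state $x$ at level $n$ to its child $y=x+e_1$. Let $(u+1,v)$ be the last block of $y$, and set
\begin{eqnarray*}
r & := & \frac{v\beta_{n+1}}{u+v+1},
\end{eqnarray*}
so that $Q(y,x)=\beta_{n+1}-r$. If $v=0$, then $r=0$. If $v\ge1$, then $n\ge1$, the last block of $x$ is $(u,v)$, and $1\le u+v<R$. In that case, condition (B) gives
\begin{eqnarray}
\label{monotone}
Q(y,y-e_2)\ =\ r & \le & \left(1+\frac1{u+v}\right)\frac{v\beta_n}{u+v+1}\ =\ Q(x,x-e_2).
\end{eqnarray}
We couple the downward moves as follows.
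\begin{itemize}
\item If $v\ge1$, we put mass $r$ on the pair $(x-e_2,y-e_2)$, which is allowed by (\ref{monotone}). These two states are adjacent, because $y-e_2=(x-e_2)+e_1$.
\item The remaining downward moves from $x$ have total mass $\beta_n-r$. We pair each of them with the move from $y$ to $x$. The resulting states are a parent of $x$ and $x$ itself, so they are adjacent.
\item The move from $y$ to $x$ now has mass $\beta_{n+1}-\beta_n$ left, which is positive by (C). This move is made alone, and brings the distance to $0$.
\end{itemize}
The downward moves thus contribute exactly $\beta_{n+1}-\beta_n$ to the sum in Lemma \ref{lm:coupling}. For the upward moves, note that a move made alone leads to a distance at most $2$. We distinguish two cases.

Suppose that $R$ does not divide $n+1$. Then $y$ has two children, and $y+e_i=(x+e_i)+e_1$ for $i=1,2$. We put mass $\min(\varepsilon_n,\varepsilon_{n+1})$ on each of the two adjacent pairs $(x+e_i,y+e_i)$. The remaining upward moves have total mass $2|\varepsilon_{n+1}-\varepsilon_n|$ and are made alone. Lemma \ref{lm:coupling} yields
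\begin{eqnarray*}
\kappa(x,y) & \ge & \beta_{n+1}-\beta_n-2|\varepsilon_{n+1}-\varepsilon_n|.
\end{eqnarray*}
If instead $R$ divides $n+1$, we let all upward moves be made alone, and obtain
\begin{eqnarray*}
\kappa(x,y) & \ge & \beta_{n+1}-\beta_n-2(\varepsilon_{n+1}+\varepsilon_n).
\end{eqnarray*}
In both cases, the right-hand side is positive by (C).
\end{proof}

\subsection{Long schedules exist}
\label{sec:farey}
List in increasing order the reduced fractions in $[1/4,1/2]$ whose denominator lies in $[R^2,2R^2]$:
\begin{eqnarray*}
b_0<b_1<\cdots<b_N, & \qquad & b_i=\frac{a_i}{q_i}.
\end{eqnarray*}
This defines $N$. We need the following elementary facts.

\begin{lemma}[Farey fractions]\label{lm:farey}
For $R$ large enough, we have $N\ge R^4/8$ and
\begin{eqnarray*}
\forall\,0\le i<N,\qquad\frac1{4R^4}\ \le\ b_{i+1}-b_i & \le & \frac1{R^2}.
\end{eqnarray*}
\end{lemma}
\begin{proof}
The trapezoid $\{(a,q)\in\dR^2\colon R^2\le q\le2R^2,\ q/4\le a\le q/2\}$ has area $3R^4/8$. It contains $3R^4/(8g^2)+O(R^2/g)$ points of $g\dZ^2$ when $1\le g\le2R^2$, and none when $g>2R^2$. The number of its integer points with coprime coordinates is therefore at least
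\begin{eqnarray*}
\frac{3R^4}{8}\left(1-\sum_{g\ge2}\frac1{g^2}\right)-O(R^2\log R).
\end{eqnarray*}
Since $\frac38(2-\pi^2/6)>\frac18$, the first claim follows. Next, $b_{i+1}-b_i\ge1/(q_iq_{i+1})\ge1/(4R^4)$. Finally, Bertrand's postulate provides a prime $p\in[R^2,2R^2]$. All multiples of $1/p$ in $[1/4,1/2]$ belong to the list, so no gap exceeds $1/p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:farey}]
Assume that $R\ge4$ is large enough for Lemma \ref{lm:farey}. Set $D:=40R^4$ and $(d_0,m_0):=(D,0)$. For $1\le n\le NR$, write $n=iR+j$ with $0\le j<R$, and define $(d_n,m_n)$ as follows.
\begin{itemize}
\item If $j=0$, let $d_n$ be the multiple of $Rq_i$ in $[D,D+Rq_i)$, and let $m_n:=a_id_n/q_i$.
\item If $j\ge1$, let $k$ be the integer in $[D/j,D/j+q_i)$ such that $q_i$ divides $a_ik+R$. It exists because $a_i$ and $q_i$ are coprime. Let $d_n:=jk$ and $m_n:=j(a_ik+R)/q_i$.
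\end{itemize}
In both cases, $h(n)$ divides $m_n$, we have $D\le d_n\le D+2R^3$, and
\begin{eqnarray}
\label{beta}
\beta_n & = & b_i+\frac{jR}{q_i}\,\varepsilon_n.
\end{eqnarray}
Since $jR\le R^2\le q_i$, this implies
\begin{eqnarray}
\label{close}
b_i\ \le\ \beta_n & \le & b_i+\frac1D.
\end{eqnarray}
The bounds on the denominators also show that, for all $0\le n<NR$,
\begin{eqnarray}
\label{loss}
|\varepsilon_{n+1}-\varepsilon_n| & \le & \frac{2R^3}{D^2}\ =\ \frac1{20RD}.
\end{eqnarray}

Condition (A) now follows from $\beta_n+2\varepsilon_n\le1/2+3/D\le2/3$. For (B), fix $1\le n<NR$. By (\ref{beta}), (\ref{close}) and Lemma \ref{lm:farey}, the increment $\beta_{n+1}-\beta_n$ is at most $1/D$ if $R$ does not divide $n+1$, and at most $b_{i+1}-b_i\le1/R^2$ otherwise. As $\beta_n\ge1/4$, we get $\beta_{n+1}/\beta_n\le1+4/R^2\le1+1/R$.

We finally verify (C). For $n=0$, it follows from $\beta_1-\beta_0\ge1/4$ and (\ref{loss}). Let $n=iR+j\ge1$. If $j\le R-2$, then (\ref{beta}), (\ref{loss}) and the bound $\varepsilon_{n+1}\ge1/(2D)$ give
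\begin{eqnarray*}
\beta_{n+1}-\beta_n & = & \frac R{q_i}\left(\varepsilon_{n+1}+j(\varepsilon_{n+1}-\varepsilon_n)\right)\\
& \ge & \frac1{2R}\left(\frac1{2D}-\frac1{20D}\right)\\
& > & \frac1{10RD}\ \ge\ 2|\varepsilon_{n+1}-\varepsilon_n|.
\end{eqnarray*}
If $j=R-1$, then $\beta_{n+1}=b_{i+1}$. By (\ref{close}) and Lemma \ref{lm:farey},
\begin{eqnarray*}
\beta_{n+1}-\beta_n & \ge & \frac1{4R^4}-\frac1D\ =\ \frac9D\ >\ 2(\varepsilon_{n+1}+\varepsilon_n).
\end{eqnarray*}
Thus $(d_n,m_n)_{0\le n\le NR}$ is an $(R,N)$-schedule with the required properties.
\end{proof}

\section{Proof of the diameter bounds}
\label{sec:diam}

\subsection{Rational chains can be long}
The upper bound in Theorem \ref{th:diam}(i) is part of Lemma \ref{lm:gap}. For the lower bound, we use the fractions of Lemma \ref{lm:farey} as the successive drifts of a birth-and-death chain.

\begin{proof}[Proof of Theorem \ref{th:diam}(i)]
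Take $R:=\lfloor\sqrt\Delta/2\rfloor$, and define $Q$ on $\{0,\ldots,N\}$ by
\begin{eqnarray*}
Q(i,i+1):=\frac1{q_i}\quad(i<N), & \qquad & Q(i,i-1):=\frac{a_i+1}{q_i}\quad(i>0),
\end{eqnarray*}
with the remaining mass on the diagonal. This chain is reversible and $2R^2$-rational. Its diagonal entries are at least $1/2-2/R^2$, hence at least $1/3$ for $R\ge4$.

Let $s_i:=\sum_jQ(i,j)(j-i)$ be the drift at $i$. We have $s_i=-b_i$ for $0<i<N$, while $s_0>-b_0$ and $s_N<-b_N$. The drift is therefore strictly decreasing. If $f$ is $1$-Lipschitz with $f(i+1)-f(i)=1$, then $Lf(i)\ge s_i$ and $Lf(i+1)\le s_{i+1}$, so $Q$ is positively curved. Lemma \ref{lm:twins} now provides a positively curved, reversible, $\Delta$-rational chain with zero diagonal, whose diameter is at least $N\ge R^4/8=(1+o(1))\Delta^2/128$.
\end{proof}

\subsection{Graphs are shorter}
Both of our examples have a drift of order $1$ over a long distance. On a graph, this would require a very large number of vertices. We make this precise with the Carne--Varopoulos bound \cite{Carne,Varopoulos}: if a chain $K$ is reversible with respect to $\pi$, then for all states $x,z$ and all integers $t\ge1$,
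\begin{eqnarray}
\label{CV}
K^t(x,z) & \le & 2\sqrt{\frac{\pi(z)}{\pi(x)}}\,\exp\left(-\frac{\dist(x,z)^2}{2t}\right).
\end{eqnarray}
The next proof is the Bonnet--Myers argument of Ollivier \cite{Ollivier}, applied to a power of a lazy walk, with (\ref{CV}) controlling the size of the jumps.

\begin{proposition}[Diameter vs volume]\label{pr:diam}
Let $G$ be a graph with $n$ vertices and maximum degree $\Delta$, whose simple random walk has curvature $\kappa>0$. Then
\begin{eqnarray*}
\diam(G) & \le & 12\sqrt{\frac{\log(2n\sqrt\Delta)}{\kappa}}.
\end{eqnarray*}
\end{proposition}
\begin{proof}
Note that $\kappa\le2$, and consider the lazy walk $K:=\mathrm{Id}+L/4$. We claim that $Kf$ is $(1-\kappa/4)$-Lipschitz whenever $f$ is $1$-Lipschitz. By (\ref{rounding}), we may assume that $f$ is integer-valued. For an edge $x\sim y$, we have
\begin{eqnarray*}
Kf(y)-Kf(x) & = & f(y)-f(x)-\frac{Lf(x)-Lf(y)}4.
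\end{eqnarray*}
If $f(y)-f(x)=1$, this is at most $1-\kappa/4$ by (\ref{def:kappa}). Otherwise $f(y)-f(x)\le0$, and it is at most $1/2\le1-\kappa/4$ because $|Lf|\le1$. The claim follows.

Set $t:=\lceil4/\kappa\rceil\le6/\kappa$ and $\delta:=\max_x\sum_zK^t(x,z)\dist(x,z)$. Choose $x,y$ at distance $r=\diam(G)$, and let $f:=\dist(x,\cdot)$. Then $K^tf(x)\le\delta$ and $K^tf(y)\ge r-\delta$, while $K^tf$ is $e^{-1}$-Lipschitz. Hence
\begin{eqnarray}
\label{myers}
(1-e^{-1})\,r & \le & 2\delta.
\end{eqnarray}
On the other hand, $K$ is reversible with respect to the degree. By (\ref{CV}), for every vertex $w$,
\begin{eqnarray*}
\sum_zK^t(w,z)\exp\left(\frac{\dist(w,z)^2}{2t}\right) & \le & 2n\sqrt\Delta.
\end{eqnarray*}
Jensen's inequality gives $\delta^2\le2t\log(2n\sqrt\Delta)\le12\log(2n\sqrt\Delta)/\kappa$. Inserting this into (\ref{myers}) completes the proof, since $2\sqrt{12}/(1-e^{-1})<12$.
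\end{proof}

\begin{proof}[Proof of Theorem \ref{th:diam}(ii)]
Simple random walk on the graph is $\Delta$-rational. Thus $\kappa\ge\Delta^{-2}$ by Lemma \ref{lm:gap}, and $\log n\le2\Delta\log(e(\Delta+1))$ by (\ref{upper}). Proposition \ref{pr:diam} then bounds the diameter by $C\Delta^{3/2}\sqrt{\log\Delta}$.
\end{proof}

\end{document}
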